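\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\gr}{\mathrm{gr}}
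\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title[Fusion product and Garsia--Haiman modules]{On fusion product and Garsia--Haiman modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin and Makedonskyi described the Garsia--Haiman modules as iterated fusion and cofusion products over $\gl_V[x,y]$, and showed that the $N!$-theorem for a diagram amounts to the coincidence of two filtrations. We give a short proof of their theorem. The tensor product to be filtered is Schur--Weyl dual to a commutative algebra with a nondegenerate form given by a determinant. The two filtrations are orthogonal complements of each other, and the Garsia--Haiman module is the image of the natural map between the two associated graded modules. The theory of Weyl and Demazure modules is not needed. Their short exact sequences, and hence Butler's conjecture, then follow from the fact that fusion preserves ideals of square zero.
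\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{The $N!$-theorem and Butler's conjecture}

We regard a partition $\lambda=(\lambda_0\geq\ldots\geq\lambda_l)\vdash N$ as the set of cells $(a,b)$ with $0\leq a<\lambda_b$, and put
\[
\bd_\lambda:=\sum_{(a,b)\in\lambda}(a,b)=\big(n(\lambda^T),n(\lambda)\big),\qquad T_\lambda:=q^{n(\lambda^T)}t^{n(\lambda)}.
\]
Let $P=P_N:=\bC[x_1,y_1,\ldots,x_N,y_N]$, bigraded by the $x$-degree and the $y$-degree. Garsia and Haiman~\cite{GH93} studied the space of derivatives of $\Delta_\lambda:=\det(x_i^ay_i^b)_{i\leq N,\,(a,b)\in\lambda}$. The dual of this space is the algebra
\[
R_\lambda:=P/J_\lambda,\qquad J_\lambda:=\{f\colon f(\partial)\Delta_\lambda=0\}.
\]
They conjectured the following statement, for which Griffeth~\cite{Gr} has recently given another proof.

\begin{theorem*}[Haiman~\cite{H99,H01}]
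We have $\dim R_\lambda=N!$. The bigraded Frobenius characteristic of $R_\lambda$, with $q$ and $t$ counting the degrees in $x$ and $y$, is the modified Macdonald polynomial $\tH_\lambda$.
\end{theorem*}

Suppose that $\nu_1,\ldots,\nu_k\vdash N$ arise from one diagram of size $N+1$ by deleting $k$ different corners, one at a time. The intersection of the $k$ spaces of derivatives is dual to
\[
R_{\nu_1,\ldots,\nu_k}:=P/(J_{\nu_1}+\ldots+J_{\nu_k}).
\]
The $\frac{N!}{k}$-conjecture of Bergeron and Garsia~\cite{BG} predicts that this algebra has dimension $\frac{N!}{k}$. For $k=2$, Butler~\cite{Bu} conjectured that the expected character is Schur positive. Guo, Kang and Xiong~\cite{GKX} proved Butler's conjecture by restricting the Procesi bundle to a line in the Hilbert scheme, and Khoroshkin and Makedonskyi~\cite{KM} proved it with fusion products. The $\frac{N!}{k}$-conjecture was then proved for two rows in~\cite{KM2}, and in general, by geometric methods, in~\cite{GKSX}. None of the results of these four papers is used in our proofs.

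\subsection{Fusion and cofusion products}
\label{sec::intro::fusion}

Let $V$ have the basis $e_1,e_2,\ldots$, with $N\leq\dim V<\infty$, and let $\fG:=\gl_V\otimes\bC[x,y]$. Write $U_{\leq s}$ and $U_{<s}$ for the parts of $U(\fG)$ of $y$-degree at most $s$ and less than $s$. Write $M(c)$ for the pullback of a module $M$ along $y\mapsto y+c$, and $M\langle\bd\rangle$ for $M$ with all bidegrees raised by $\bd$.

Take finite-dimensional bigraded $\fG$-modules $M_0,\ldots,M_p$ with cyclic vectors $v_j$ of bidegree $(0,0)$, and distinct numbers $c_0,\ldots,c_p$. On $M=\bigotimes_jM_j(c_j)$ consider
\[
F_s:=U_{\leq s}\,(v_0\otimes\cdots\otimes v_p),\qquad G^r:=\{u\in M\colon\pi(U_{<r}\,u)=0\}\qquad(s,r\in\mathbb Z).
\]
For the second filtration we assume that $\Lambda^NV$ occurs once in $M$ and lies in every nonzero submodule, and $\pi$ is the $\gl_V$-projection onto it. (In~\cite{KM}, $\pi$ is followed by the coordinate along the highest weight vector. This gives the same $G^r$, because $U_{<r}u$ is $\gl_V$-stable.)

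The \emph{fusion product}~\cite{FL99} is $M_0\star_y\cdots\star_yM_p:=\gr_FM$. The \emph{cofusion product}~\cite{KM} is $M_0\circledast_y\cdots\circledast_yM_p:=\gr_GM$. Here $G^r/G^{r+1}$ has $y$-degree $-r$, and the $x$-grading is normalized so that $\Lambda^NV$ has bidegree $(0,0)$. The products $\star_x$ and $\circledast_x$ are defined symmetrically. As in~\cite{KM}, we put
\[
W_h:=\underbrace{V\star_x\cdots\star_xV}_{h}.
\]
This is a local Weyl module~\cite{CL}, a fact that we shall not need.

\subsection{Statements of the main results}
\label{sec::intro::results}

Let $\GH_\lambda$ and $\GH_{\nu_1,\ldots,\nu_k}$ be the $\fG$-modules that are Schur--Weyl dual to $R_\lambda$ and $R_{\nu_1,\ldots,\nu_k}$ (see \S\ref{sec::SW}). The purpose of this note is a simpler proof of the main theorem of~\cite{KM}, which reads as follows.

\begin{theoremA}
\label{thm::A}
Let $\lambda\vdash N$. With arbitrary distinct parameters in every product, put
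\[
\sH_\lambda:=W_{\lambda_0}\star_y\cdots\star_yW_{\lambda_l},\qquad
\sC_\lambda:=\big(W_{\lambda_0}\circledast_y\cdots\circledast_yW_{\lambda_l}\big)\langle\bd_\lambda\rangle .
\]
\begin{enumerate}
\item There is a canonical bigraded surjection $\sH_\lambda\twoheadrightarrow\GH_\lambda$. It is bijective on the top component, which is $\Lambda^NV$ in bidegree $\bd_\lambda$.
\item There is a canonical bigraded embedding $\GH_\lambda\hookrightarrow\sC_\lambda$. It is bijective on the bottom component, which is $S^NV$ in bidegree $(0,0)$.
\item The following are equivalent: $\dim R_\lambda=N!$; the surjection in \textup{(i)} is bijective; the embedding in \textup{(ii)} is bijective; $F_s=G^{n(\lambda)-s}$ for all $s$ on $\bigotimes_jW_{\lambda_j}(c_j)$.
\end{enumerate}
By Haiman's theorem these conditions always hold, and moreover:
\begin{enumerate}[resume]
\item $\sH_\lambda\simeq\GH_\lambda\simeq\sC_\lambda$, and $W_h\simeq(V\circledast_x\cdots\circledast_xV)\langle\bd_{(h)}\rangle$.
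\item If the rows of $\lambda$ are the rows of the diagrams $\lambda^0,\ldots,\lambda^p$ taken together, then
\[
\GH_{\lambda^0}\star_y\cdots\star_y\GH_{\lambda^p}\ \simeq\ \GH_\lambda\ \simeq\ \big(\GH_{\lambda^0}\circledast_y\cdots\circledast_y\GH_{\lambda^p}\big)\langle\bd_\lambda\rangle .
\]
Thus both products of Garsia--Haiman modules are associative and independent of the parameters.
\end{enumerate}
\end{theoremA}

We also obtain the applications given in~\cite{KM}, and we keep their lettering. Let $\nu_1,\ldots,\nu_k$ be as above. From the diagram of size $N+1$, delete the rows that contain none of the $k$ corners, and call their lengths $h_1,\ldots,h_p$. From what remains, delete the columns that contain none of these corners, and call their heights $h'_1,\ldots,h'_m$. The corners lie in different rows and different columns, so the result is the staircase $(k,k-1,\ldots,1)$. The same deletions turn $\nu_j$ into the staircase without one corner, a diagram $\nu_j^{\mathrm{st}}$ of size $n_k:=\binom{k+1}{2}-1$. Put $Z_k:=\GH_{\nu_1^{\mathrm{st}},\ldots,\nu_k^{\mathrm{st}}}$ and
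\begin{equation}
\label{eq::T}
\sT:=\Big(Z_k\star_x\GH_{(1^{h'_1})}\star_x\cdots\star_x\GH_{(1^{h'_m})}\Big)\star_yW_{h_1}\star_y\cdots\star_yW_{h_p}.
\end{equation}
This is the module $T$ of~\cite{KM}, with the twist $x\leftrightarrow y$ used there absorbed into the inner product. For $k=2$ it is the module $\GH'_{\mu,\nu}$, defined there by a recursion. The contravariant sign dual $\sT^\circ$ is recalled in \S\ref{sec::SW}.

\begin{theoremA}
\label{thm::B}
Let $k=2$ and $(\nu_1,\nu_2)=(\mu,\nu)$, so that $Z_2=S^2V$.
\begin{enumerate}
\item $\GH_{\mu,\nu}$ surjects onto $\sT$. Hence $\dim R_{\mu,\nu}\geq\frac{N!}{2}$, with equality if and only if this surjection is bijective.
\item For both $\rho=\mu$ and $\rho=\nu$ there is an exact sequence of bigraded $\fG$-modules
\[
0\longrightarrow\sT^\circ\langle\bd_\rho\rangle\longrightarrow\GH_\rho\longrightarrow\sT\longrightarrow0 .
\]
\end{enumerate}
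\end{theoremA}

\begin{corollaryA}[Butler's conjecture]
\label{cor::C}
For $k=2$ the bigraded character of $\sT$ is $(T_\mu\tH_\nu-T_\nu\tH_\mu)/(T_\mu-T_\nu)$. So the Schur coefficients of this function lie in $\mathbb Z_{\geq0}[q,t]$.
\end{corollaryA}

\begin{theoremA}
\label{thm::D}
For every $k$, the module $\GH_{\nu_1,\ldots,\nu_k}$ surjects onto $\sT$, and $\sT\simeq Z_k\otimes V^{\otimes(N-n_k)}$ over $\gl_V$. Hence
\[
\dim R_{\nu_1,\ldots,\nu_k}\ \geq\ \frac{N!}{n_k!}\,\dim R_{\nu_1^{\mathrm{st}},\ldots,\nu_k^{\mathrm{st}}},
\]
with equality if and only if the surjection is bijective.
\end{theoremA}

The right-hand side is $\frac{N!}{k}$ once the $\frac{N!}{k}$-conjecture is known for the staircase. For $k=3$ this was checked by computer in~\cite{KM}. We do not repeat that check, which is now a special case of~\cite{GKSX}.

The proof of Theorem~\ref{thm::A} in~\cite{KM} rests on the structure of local Weyl modules, obtained from level one Demazure modules, and on a vanishing lemma for abelian fusion products. It needs a second computation for~(v), and it reaches cofusion through a sign duality functor. Here a single comparison of two determinants (Lemma~\ref{lem::key}) gives the surjection, the embedding and the criterion together, for all decompositions of $\lambda$ at once.

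The only outside results we use are the classical Schur--Weyl duality and Haiman's theorem as stated above. As in~\cite{KM}, the latter is not used for (i)--(iii). It cannot be avoided in~(iv), which implies $\dim R_\lambda=N!$. In contrast with~\cite{GKX}, the proof of Corollary~\ref{cor::C} needs neither the Hilbert scheme nor the Procesi bundle.

Several ideas are borrowed. Garsia and Haiman~\cite{GH96} compared $R_\lambda$ with the associated graded ring of a regular $\bS_N$-orbit, using products of linear factors, and obtained a symmetry criterion for equality (see also~\cite{AG}). This is the closest earlier argument, and Proposition~\ref{prp::main} is a version of it for nonreduced orbits, filtered by the $y$-degree only. The algebras $R(A)$ of \S\ref{sec::GH} and their factorization over the support of $A$ come from Haiman~\cite{H99,H01}. Extracting a graded Gorenstein quotient from a filtered Gorenstein algebra is familiar from Iarrobino's work~\cite{I}. The Schur--Weyl dictionary for currents is in~\cite{FL04,KM}. The module~\eqref{eq::T} is due to~\cite{KM}, and the deduction of Corollary~\ref{cor::C} from two exact sequences is common to~\cite{GKX} and~\cite{KM}. Our contribution is to identify the filtered tensor product with one of Haiman's algebras, which makes the older method applicable, and to obtain Theorem~\ref{thm::B} from an ideal of square zero.

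\subsection{Structure of the paper}

In \S\ref{sec::SW} fusion products are rewritten as quotients of the polynomial ring. The comparison of determinants is in \S\ref{sec::GH}. Theorem~\ref{thm::A} is proved in \S\ref{sec::filtrations}, and its applications in \S\ref{sec::Butler}.

\section{Schur--Weyl duality and fusion product}
\label{sec::SW}

This section removes the Lie algebra from the problem. All ideals of $P$ are assumed to be $\bS_N$-stable. We write $P_{\leq s}$ for the polynomials of $y$-degree at most $s$, and $\cA_N:=\bC[\bS_N]\ltimes P$.

\subsection{The Schur--Weyl functor}

For an $\cA_N$-module $Y$, let $\SW(Y)$ be the space of coinvariants $(V^{\otimes N}\otimes Y)_{\bS_N}$. An element $X\otimes f\in\fG$ acts on it by $\sum_iX^{(i)}\otimes f(x_i,y_i)$, where $X^{(i)}$ acts on the $i$-th copy of $V$. For example, $\SW(P)=S^N(V[x,y])$.

By the classical Schur--Weyl duality, $\SW$ is exact, it turns Frobenius characteristics into characters, and it sends the trivial and sign representations to $S^NV$ and $\Lambda^NV$. Moreover, $L\mapsto\SW(L)$ is a bijection from the $\bS_N$-stable subspaces of $Y$ to the $\gl_V$-submodules of $\SW(Y)$. One recovers $L$ from the weight space $e_1\otimes\cdots\otimes e_N\otimes L$.

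\begin{lemma}
\label{lem::SW}
For an $\bS_N$-stable subspace $L\subset Y$ we have $U_{\leq s}\,\SW(L)=\SW(P_{\leq s}L)$.
\end{lemma}
\begin{proof}
The inclusion $\subset$ follows from the formula for the action. Both sides are $\gl_V$-submodules, so the opposite inclusion can be checked on the above weight space. There the element $\prod_i(E_{ii}\otimes x^{a_i}y^{b_i})$, where $E_{ii}$ are the diagonal matrix units, acts as multiplication by $\prod_ix_i^{a_i}y_i^{b_i}$.
\end{proof}

In particular, $\fG$-submodules of $\SW(Y)$ correspond to $\cA_N$-submodules of $Y$, and for an ideal $J$ the module $\SW(P/J)$ is generated by $e_1^{\otimes N}\otimes1$. We put $\GH_\lambda:=\SW(R_\lambda)$ and $\GH_{\nu_1,\ldots,\nu_k}:=\SW(R_{\nu_1,\ldots,\nu_k})$. This agrees with~\cite{KM}, where one divides $S^N(V[x,y])$ by the largest submodule killed by $\SW$ of the map $P\to\sgn$, $f\mapsto(f(\partial)\Delta_\lambda)(0)$. Indeed, the largest ideal killed by this map is $J_\lambda$.

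For finite-dimensional $Y$ put $Y^\circ:=\sgn\otimes Y^*$, with polynomials acting by the transposed operators and with the bidegrees negated. Declaring the $e_i$ orthonormal identifies $\SW(Y^*)$ with the dual of $\SW(Y)$, on which $\fG$ acts through matrix transposition. So $\SW(Y)^\circ:=\SW(Y^\circ)$ is the contravariant sign dual of~\cite{KM}.

\subsection{Fusion product of algebras}

Let $B_j=P_{N_j}/K_j$, $0\leq j\leq p$, be finite-dimensional bigraded algebras, let $N=\sum_jN_j$, and fix distinct $c_0,\ldots,c_p$. A \emph{word} is a sequence $w=(w_1,\ldots,w_N)$ in which each $j$ occurs $N_j$ times. Let $I_w\subset P$ be generated by $K_0,\ldots,K_p$, where $K_j$ is written in the variables $(x_i,y_i-c_j)$ with $w_i=j$. The group $\bS_N$ permutes the $I_w$. Since $y_i-c_{w_i}$ is nilpotent modulo $I_w$, they are pairwise coprime, and therefore
\begin{equation}
\label{eq::B}
B:=P\Big/\bigcap_wI_w=\prod_wP/I_w,\qquad P/I_w\simeq B_0\otimes\cdots\otimes B_p .
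\end{equation}
Thus $B$ is the $\cA_N$-module induced from $B_0(c_0)\otimes\cdots\otimes B_p(c_p)$ along the subgroup $\prod_j\bS_{N_j}$. It is graded by the $x$-degree. Let $F_s\subset B$ be the image of $P_{\leq s}$. If $\sgn$ occurs once in $B$, and $\phi\colon B\to\sgn$ is the projection, put
\[
G^r:=\{u\in B\colon\phi(F_{r-1}u)=0\}.
\]

\begin{proposition}
\label{prp::dictionary}
We have $\bigotimes_j\SW(B_j)(c_j)\simeq\SW(B)$, and the fusion and cofusion filtrations of this module are $\SW(F_s)$ and $\SW(G^r)$.
\end{proposition}
\begin{proof}
Both modules are the $\prod_j\bS_{N_j}$-coinvariants of $V^{\otimes N}\otimes\bigotimes_jB_j(c_j)$. The product of the cyclic vectors is $e_1^{\otimes N}\otimes\varepsilon$, where $\varepsilon$ is the unit of one factor of~\eqref{eq::B}. Averaging over $\bS_N$ shows that it is a nonzero multiple of $e_1^{\otimes N}\otimes1$, so it generates the $\gl_V$-module $\SW(\bC\cdot1)$. Now Lemma~\ref{lem::SW} gives the fusion filtration. The $r$-th term of the cofusion filtration is the largest $\gl_V$-submodule $\SW(L)$ with $U_{<r}\SW(L)\subset\SW(\ker\phi)$. By the same lemma, $L=G^r$.
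\end{proof}

As $\SW$ is exact, the fusion and cofusion products are $\SW(\gr_FB)$ and $\SW(\gr_GB)$. We write
\[
B_0\star_y\cdots\star_yB_p:=\gr_FB .
\]
This is the quotient of $P$ by the ideal spanned by the top $y$-degree components of the elements of $\bigcap_wI_w$. Everything here and below remains valid if we interchange $x$ with $y$ and rows with columns.

\section{Garsia--Haiman modules and determinants}
\label{sec::GH}

Here we recognize the algebra~\eqref{eq::B}, built from Garsia--Haiman algebras, as one more algebra of the same kind.

Let $A$ be an $N$-dimensional quotient algebra of $\bC[x,y]$. Identify $P$ with $\bC[x,y]^{\otimes N}$ and define, up to a scalar,
\[
\phi_A\colon P\to\Lambda^NA\simeq\bC,\qquad f_1\otimes\cdots\otimes f_N\mapsto f_1\wedge\cdots\wedge f_N .
\]
Put
\[
R(A):=P/\{f\colon\phi_A(fP)=0\}.
\]
The form $(f,g)\mapsto\phi_A(fg)$ is nondegenerate on $R(A)$, and $\bS_N$ preserves it up to the sign character. The algebra $R(A)$ is a quotient of $A^{\otimes N}$, which contains $\sgn$ once. Hence $R(A)$ contains $\sgn$ once, and $\phi_A$ is the projection onto it. By nondegeneracy, no nonzero ideal lies in $\ker\phi_A$, so every nonzero submodule contains this copy of $\sgn$. Thus the assumption made in \S\ref{sec::intro::fusion} for cofusion holds for $\SW(R(A))$.

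Let $A_\lambda$ be the quotient of $\bC[x,y]$ by the monomials outside $\lambda$, and let $\phi_\lambda:=\phi_{A_\lambda}$. We call a monomial $\prod_ix_i^{a_i}y_i^{b_i}$ a \emph{filling} of $\lambda$ if the pairs $(a_i,b_i)$ are the cells of $\lambda$ in some order. Then $\phi_\lambda$ takes the sign of this order on a filling and vanishes on all other monomials. So $\phi_\lambda(f)$ is proportional to $(f(\partial)\Delta_\lambda)(0)$, and $R(A_\lambda)=R_\lambda$. The functional $\phi_\lambda$ is supported in bidegree $\bd_\lambda$. Hence the top component of $R_\lambda$ is the sign representation in this bidegree.

From now until the end of \S\ref{sec::filtrations}, let the rows of $\lambda$ be the rows of $\lambda^0,\ldots,\lambda^p$ taken together, and write $\bd_\lambda=(d',d)$. Let $B$ be the algebra~\eqref{eq::B} for $B_j=R_{\lambda^j}$, and let $A:=\prod_jA_{\lambda^j}(c_j)$.

\begin{lemma}
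\label{lem::key}
The algebra $A$ is an $N$-dimensional quotient of $\bC[x,y]$, and:
\begin{enumerate}
\item $B=R(A)$;
\item suitably normalized, $\phi_A$ is supported in $x$-degree $d'$ and equals $\phi_\lambda$ on $P_{\leq d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chinese remainder theorem,
\begin{equation}
\label{eq::A}
A=\bC[x,y]\Big/\bigoplus_{a\geq0}x^ag_a(y)\,\bC[y],\qquad g_a(y):=\prod_j(y-c_j)^{(\lambda^j)^T_a}.
\end{equation}
The degree of $g_a$ is $\lambda^T_a$, the height of the $a$-th column of $\lambda$. So the monomials $x^ay^b$ with $(a,b)\in\lambda$ form a basis of $A$.

(i) Put $A_j:=A_{\lambda^j}(c_j)$. The algebra $A^{\otimes N}$ is the product of the algebras $A_{w_1}\otimes\cdots\otimes A_{w_N}$ over all sequences $w$. If $w$ is not a word, some $j$ occurs in it more than $\dim A_j$ times, and $\phi_A$ vanishes on this factor. If $w$ is a word, $\phi_A$ restricts to a nonzero multiple of $\bigotimes_j\phi_{A_j}$. Dividing by the radical of the form gives~\eqref{eq::B}.

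(ii) Normalize $\phi_A$ by the above basis, which is homogeneous in $x$. Then $\phi_A$ is supported in $x$-degree $d'$. It agrees with $\phi_\lambda$ on every monomial whose $N$ tensor factors all lie in $\lambda$. By~\eqref{eq::A}, a monomial $x^ay^b$ outside $\lambda$ equals in $A$ a combination of basis monomials of smaller $y$-degree. So any other monomial in $P_{\leq d}$ equals in $A^{\otimes N}$ a combination of tensor products of basis monomials, each of total $y$-degree less than $d$. None of these is a filling, so $\phi_A$ vanishes on the monomial, as does $\phi_\lambda$.
\end{proof}

\section{The fusion and cofusion filtrations}
\label{sec::filtrations}

In this section we prove Theorem~\ref{thm::A}. By Lemma~\ref{lem::key}(i), the algebra $B$ has the nondegenerate form $\phi_A(fg)$, and
\begin{equation}
\label{eq::perp}
G^r=(F_{r-1})^{\perp}.
\end{equation}
Let $C$ be $\gr_GB$ with the $x$-grading inherited from $B$ and with $G^{d-s}/G^{d-s+1}$ in $y$-degree $s$. The sign representation has bidegree $(d',d)$ in $C$, so $\SW(C)$ is the cofusion product shifted by $\bd_\lambda$.

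\subsection{The comparison map}

\begin{proposition}
\label{prp::main}
We have $F_s\subset G^{d-s}$ for all $s$. The induced map $\gr_FB\to C$ of bigraded $\cA_N$-modules factors as
\[
\gr_FB\twoheadrightarrow R_\lambda\hookrightarrow C,
\]
where the first arrow sends $1$ to $1$. The following are equivalent: $\dim R_\lambda=\dim B$; the first arrow is bijective; the second arrow is bijective; $F_s=G^{d-s}$ for all $s$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem::key}(ii), $\phi_A$ vanishes on $P_{\leq d-1}$. Hence $F_s\perp F_{d-s-1}$, which is the inclusion. Let $f\in P$ be homogeneous of $y$-degree $s$. Its image under $P\twoheadrightarrow\gr_FB\to C$ vanishes if and only if $f\in G^{d-s+1}$, and by the same lemma
\[
f\in G^{d-s+1}\iff\phi_A(fP_{\leq d-s})=0\iff\phi_\lambda(fP_{\leq d-s})=0\iff f\in J_\lambda .
\]
The last step holds because $\phi_\lambda$ is supported in $y$-degree $d$. So the kernel of $P\to C$ is $J_\lambda$, which gives the factorization.

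Since $\dim\gr_FB=\dim B=\dim C$, the first three conditions are equivalent to one another and to the bijectivity of $\gr_FB\to C$. If this map is bijective, then summing the dimensions of the graded pieces gives $\dim F_s=\dim G^{d-s}$, hence $F_s=G^{d-s}$. Conversely, if the filtrations coincide, the map is the identity.
\end{proof}

\begin{corollary}
\label{cor::row}
For all distinct parameters, $W_h\simeq\GH_{(h)}\simeq(V\circledast_x\cdots\circledast_xV)\langle\bd_{(h)}\rangle$, and $R_{(h)}$ is the regular representation of $\bS_h$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prp::main}, with $x$ and $y$ interchanged, to $h$ one-cell diagrams. Here $\GH_{(1)}=V$, and $B$ is the regular representation. It remains to see that $\dim R_{(h)}\geq h!$. The derivatives $\prod_i\partial_{x_i}^{a_i}\Delta_{(h)}$ of the Vandermonde determinant with $0\leq a_i\leq h-i$ have the distinct lexicographic leading monomials $\prod_ix_i^{h-i-a_i}$, so they are linearly independent.
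\end{proof}

\subsection{The top-degree component}

The next lemma is needed only to identify the extreme components in Theorem~\ref{thm::A}(i),(ii) without Haiman's theorem.

\begin{lemma}
\label{lem::top}
Let $\lambda^j=(\lambda_j)$, $0\leq j\leq l$, be the rows of $\lambda$. Then $\gr_FB$ has $x$-degrees at most $d'$ and $y$-degrees at most $d$, and its component of bidegree $(d',d)$ has dimension at most one.
\end{lemma}
\begin{proof}
\emph{Step 1: the degrees.}
The bound $d'$ holds because $\phi_A$ is supported in this $x$-degree. On the factor $P/I_w$ of $B$ we have $y_i=c_{w_i}$, and every word satisfies $\sum_iw_i=d$. Put $c_j:=0$ for $j>l$. The class of a monomial $\prod_ix_i^{a_i}y_i^{b_i}$ in $\gr_FB$ is represented by
\[
f=\prod_i\Big(x_i^{a_i}\prod_{0\leq j<b_i}(y_i-c_j)\Big),
\]
which vanishes on $P/I_w$ unless $w_i\geq b_i$ for all $i$. Hence $f=0$ in $B$ if $\sum_ib_i>d$.

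\emph{Step 2: only fillings survive in bidegree $(d',d)$.}
Suppose that the monomial has this bidegree and $f\neq0$ in $B$. By Step~1, $b$ is a word and $f$ is nonzero on $P/I_b$. So for each $j$ the monomial $\prod_{i\colon b_i=j}x_i^{a_i}$ is nonzero in $R_{(\lambda_j)}$. The degrees of these monomials are at most $\binom{\lambda_j}{2}$, and their sum is $d'=\sum_j\binom{\lambda_j}{2}$. So each has top degree, and is therefore a filling of its row. Thus the original monomial is a filling of $\lambda$.

\emph{Step 3: all fillings are proportional.}
In $B$ the sum $\sum_ix_i$ is zero, since the Vandermonde determinant is translation invariant, and $\sum_iy_i$ is a constant. Both sums therefore vanish in $\gr_FB$. Let $u$ be a filling in which the indices $i$ and $i'$ occupy the cells $(a,b)$ and $(a,b+1)$. The only fillings among the terms of $(u/y_{i'})(y_1+\ldots+y_N)$ are $u$ and its image under the transposition $(i\,i')$, because in all other terms the cell $(a,b)$ occurs twice. By Step~2, exchanging $i$ and $i'$ changes the class of $u$ by a sign. Using $\sum_ix_i$, we get the same for horizontally adjacent cells. As $\lambda$ is connected, such exchanges link any two fillings.
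\end{proof}

\subsection{Proof of Theorem~\ref{thm::A}}

First let the $\lambda^j$ be the rows of $\lambda$. By Corollary~\ref{cor::row} and Proposition~\ref{prp::dictionary}, we have $\sH_\lambda=\SW(\gr_FB)$ and $\sC_\lambda=\SW(C)$, and $B$ is the regular representation of $\bS_N$. Applying $\SW$ to Proposition~\ref{prp::main} gives the maps in (i) and (ii), and the equivalences in~(iii). It also shows that $\dim R_\lambda=N!$ if and only if $R_\lambda$ is the regular representation.

By Lemma~\ref{lem::top}, the top component of $\gr_FB$ maps isomorphically onto the sign representation in bidegree $(d',d)$ of $R_\lambda$. This completes~(i). By~\eqref{eq::perp}, the component of $C$ of bidegree $(a,b)$ is dual to the component of $\gr_FB$ of bidegree $(d'-a,d-b)$. So $C$ lives in nonnegative bidegrees, and its component of bidegree $(0,0)$ is the line spanned by the image of~$1$. This completes~(ii).

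Now let the $\lambda^j$ be arbitrary, of sizes $N_j$. By~\eqref{eq::B} and Haiman's theorem,
\[
\dim B=\frac{N!}{\prod_jN_j!}\prod_j\dim R_{\lambda^j}=N!=\dim R_\lambda .
\]
So both arrows of Proposition~\ref{prp::main} are bijective, which gives the isomorphisms in~(v). They respect the cyclic vectors and the unique copies of $\Lambda^NV$, so they can be iterated, and associativity follows. Item~(iv) is the case of rows, together with Corollary~\ref{cor::row}.\qed

\section{Butler's conjecture and the $\frac{N!}{k}$-conjecture}
\label{sec::Butler}

In this section we transport ideals from the staircase to an arbitrary diagram. We use the notation of~\eqref{eq::T} and fix the fusion parameters. For a bigraded ideal $K\subset P_{n_k}$ of finite codimension, define the bigraded ideal $\Phi K\subset P_N$ by
\[
P_N/\Phi K:=\Big((P_{n_k}/K)\star_xR_{(1^{h'_1})}\star_x\cdots\star_xR_{(1^{h'_m})}\Big)\star_yR_{(h_1)}\star_y\cdots\star_yR_{(h_p)}.
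\]

\begin{lemma}
\label{lem::Phi}
The operation $\Phi$ has the following properties.
\begin{enumerate}
\item $\Phi J_{\nu_j^{\mathrm{st}}}=J_{\nu_j}$ for every $j$.
\item $P_N/\Phi K\simeq\mathrm{Ind}_{\bS_{n_k}}^{\bS_N}(P_{n_k}/K)$ as $\bS_N$-modules.
\item If $K\subset K'$, then $\Phi K\subset\Phi K'$. If $K^2\subset K'$, then $(\Phi K)^2\subset\Phi K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Proposition~\ref{prp::main} and Haiman's theorem, the inner product restores the deleted columns and the outer product restores the deleted rows.

(ii) Fusion is induction followed by passage to an associated graded space, and all factors but the first are regular representations.

(iii) Each of the two fusion steps forms the ideals $I_w$, intersects them, and takes top-degree components. All three operations preserve inclusions. They also preserve the relation $K^2\subset K'$. For the first, this is because $(K+L)^2\subset K^2+L$ for any ideal $L$. For the second it is clear. For the third, the top component of a product is the product of the top components.
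\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::D}]
Take $K=\sum_jJ_{\nu_j^{\mathrm{st}}}$, so that $\sT=\SW(P/\Phi K)$. By Lemma~\ref{lem::Phi}(i),(iii), the ideal $\Phi K$ contains every $J_{\nu_j}$. Hence $R_{\nu_1,\ldots,\nu_k}$ surjects onto $P/\Phi K$. The remaining assertions follow from Lemma~\ref{lem::Phi}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::B}]
Here $n_2=2$, and the two determinants are $\pm(x_1-x_2)$ and $\pm(y_1-y_2)$. So the ideal $\fm=(x_1,y_1,x_2,y_2)$ satisfies
\[
J_{(2)}+J_{(1,1)}=\fm,\qquad\fm^2\subset J_{(2)}\cap J_{(1,1)} .
\]
Thus $Z_2=S^2V$, and (i) is a case of Theorem~\ref{thm::D}.

Put $K:=\Phi\fm$ and $Q:=P/K$, so that $\sT=\SW(Q)$. By Lemma~\ref{lem::Phi}, for both $\rho=\mu$ and $\rho=\nu$,
\[
K^2\subset J_\rho\subset K,\qquad\dim Q=\tfrac{N!}{2}.
\]
The ideal $K/J_\rho\subset R_\rho$ therefore has square zero and dimension $\frac12\dim R_\rho$. So it is its own orthogonal complement for the form $\phi_\rho(fg)$, and $f\mapsto\phi_\rho(f\,\cdot\,)$ is a bijection $K/J_\rho\to Q^*$. This map commutes with $P$, commutes with $\bS_N$ up to the sign character, and lowers bidegrees by $\bd_\rho$. We obtain the exact sequence
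\[
0\longrightarrow Q^\circ\langle\bd_\rho\rangle\longrightarrow R_\rho\longrightarrow Q\longrightarrow0,
\]
and applying $\SW$ gives~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::C}]
Let $\chi$ and $\chi^\circ$ be the bigraded Frobenius characteristics of $Q$ and $Q^\circ$. The two exact sequences and Haiman's theorem give
\[
\tH_\mu=\chi+T_\mu\chi^\circ,\qquad\tH_\nu=\chi+T_\nu\chi^\circ .
\]
The two corners are different, so $T_\mu\neq T_\nu$, and eliminating $\chi^\circ$ gives the formula for $\chi$. The Schur coefficients of $\chi$ lie in $\mathbb Z_{\geq0}[q,t]$ because $Q$ is a bigraded quotient of $P$.
\end{proof}

\end{document}
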